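\documentclass{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{remark}{\medskip\noindent$\triangleleft$ {\bf Remark:}}{$\triangleright$\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathbb I}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Uniform Asymptotics for Polynomials Orthogonal With Respect to
Discrete Weights: A Short Proof by Gluing Local Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic formulae of Baik, Kriecherbauer,
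McLaughlin and Miller for discrete orthogonal polynomials in bands, in
saturated regions and at hard edges, and we deduce universality of the
discrete sine kernel. The nodes may be unequally spaced, the number of bands
is arbitrary, and the error is $O(1/N)$ for $N$ nodes.

The polynomials are determined by an interpolation condition at the nodes.
We write down three local analytic solutions of this condition and glue them
with a partition of unity. Since the solutions are analytic, subharmonicity
allows us to match them using only crude estimates, which may blow up on the
real axis. No poles are converted into jumps, no lenses are opened, and no
singular integral equation is solved.
\end{abstract}

\section{Introduction}

Let $x_0<\dots<x_{N-1}$ be real nodes carrying positive weights $w_j=w(x_j)$.
For $0\le k<N$, let $\pi_k$ be the monic polynomial of degree $k$ determined by
\begin{equation}
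\sum_{j=0}^{N-1}\pi_k(x_j)\pi_l(x_j)w_j=h_k\delta_{kl}\,.
\end{equation}
Dependence on $N$ is usually left out of the notation. Baik, Kriecherbauer,
McLaughlin and Miller \cite{BKMM03} described $\pi_k$ as $k,N\to\infty$ with
$k/N$ fixed, for a general analytic class of nodes and weights. Their main
result consists of three formulae, Theorems 1--3 of \cite{BKMM03}. We prove all
three under the same hypotheses, together with the estimates for the
reproducing kernel in Theorems 4, 6 and 7 of that paper. Our error bounds are
at least as strong as the announced ones, except in one range where the
announced bound is false and ours is sharp (see \S~\ref{sec:sat}).

\subsection{Earlier work.}

Complete proofs appeared in the monograph \cite{BKMM07}. It reaches the error
$O(1/N)$ and includes the band edges. It also allows $k=cN+O(1)$ and a
nonconstant $1/N$ correction to the field, two extensions that we do not
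pursue. Thus it is the proof that is new here, and not the formulae.

The proof in \cite{BKMM07} starts from a matrix with poles at the nodes. It
reverses the triangularity of some of the residues, trades the poles for jumps
on contours, and applies the steepest-descent method of \cite{DZ,DKMVZ}. That
method requires deformed contours, piecewise analytic Airy parametrices, an
estimate of the jump on each arc, and the small-norm theory of
Riemann-Hilbert problems. Bleher and Liechty \cite{BL} gave a more compact
treatment for an infinite, equally spaced lattice. Wang and Wong \cite{WW}
reduced the number of regions for the Meixner polynomials and absorbed the
endpoint into a gamma-function factor; see \cite{LW} for the Hahn polynomials.
These are the simplest arguments known to us, and all of them pass through a
Riemann-Hilbert problem on a system of contours.

\subsection{Methodology.}

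We work with a matrix $Y$ of polynomials whose columns are proportional, with a
prescribed ratio, at each node. The matrix $Y$ is never transformed. Away from
the nodes there is a natural guess $W$ for it, and the proof has three steps.
\begin{itemize}
\item[(a)] An analytic function that is $O(N^{-1}|\im z|^{-p})$ for some $p$ is
locally $O(1/N)$, even on the real axis.
\item[(b)] Suppose that near each point there is an analytic matrix $F$ that
satisfies the node condition and agrees with $W$ in the weak sense of (a). Then
$Y=(\I+O(1/N))F$.
\item[(c)] Such an $F$ is given by one formula in gaps and at hard edges, one
in bands, and one at band edges.
\end{itemize}
Step (a) is what makes the proof short. A term of size $e^{-\delta N|\im z|}$
is $O(N^{-1}|\im z|^{-1})$, so it can be discarded at once, although it is of
order one on the axis. In the usual approach, such terms are the reason for
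moving jumps onto contours off the axis.

Several ingredients are borrowed. Up to a factor in its second column, $Y$ is
the discrete analogue \cite{BKMM03,BB} of the matrix of Fokas, Its and Kitaev
\cite{FIK}. The symmetry between its columns is the particle-hole duality of
\cite{Borodin,BKMM03}. The functions $\beta_\pm$ below come from
\cite{Miller,BKMM03}. The local solutions are modeled on the known answers; in
particular, the combination of $\Ai$ and $\Bi$ that we use occurs in
\cite{BKMM07,BL}. Step (a) is the easiest case of a classical principle for
subharmonic functions (see \cite{Domar}). Step (b) adapts the standard
$\bar\partial$ solution of the Cousin problem. McLaughlin and Miller \cite{MM}
have used $\bar\partial$ methods within steepest descent, to treat nonanalytic
weights.

Beyond textbook facts, we quote only the classical asymptotics of the gamma and
Airy functions and the theta-function matrix of \S~\ref{sec:theta}. The latter
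comes from the theory of continuous weights and is needed to state the results.

\subsection{Basic assumptions.}\label{sec:assume}

\subsubsection{Conditions on the nodes and weights.}

Let $\rho$ be a probability density on $[a,b]$, strictly positive there and
analytic in a complex neighborhood. The nodes are given by
$\int_a^{x_j}\rho\,dx=(j+\frac12)/N$. Put
\begin{equation}
t(z):=\int_z^b\rho(x)\,dx\,,\qquad \omega(z):=\prod_{j=0}^{N-1}(z-x_j)\,.
\end{equation}
The weights are
\begin{equation}\label{eq:weights}
w_j=\frac{e^{-NV_N(x_j)}}{|\omega'(x_j)|}\,,\qquad
V_N=V+\frac{\gamma}{N}+O(N^{-2})\,.
\end{equation}
Here $\gamma$ is a constant, $V$ and $V_N$ are real analytic in a fixed complex
neighborhood of $[a,b]$, and the estimate is uniform in that neighborhood. We
fix a rational $c\in(0,1)$ and let $N\to\infty$ through values for which $k=cN$
is an integer.

\subsubsection{Conditions on the equilibrium measure.}

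For a measure $\kappa$ on $[a,b]$ with bounded density, write
\[
g_\kappa(z):=\int\log(z-x)\,d\kappa(x)\,,\qquad U_\kappa:=\re g_\kappa\,.
\]
Logarithms and powers are principal, and we identify $\rho$ with $\rho\,dx$.
The equilibrium measure $\mu^c_{\rm min}$ minimizes
$\int(V+U_\rho-cU_\kappa)\,d\kappa$ over probability measures
$\kappa\le\rho/c$. With $\ell$ the Lagrange multiplier, set
\begin{equation}
\mu:=c\,\mu^c_{\rm min}\,,\qquad \nu:=\rho-\mu\,,\qquad
\xi:=V+U_\nu-U_\mu-\ell\,.
\end{equation}
In the notation of \cite{BKMM03}, $\xi=\delta E_c/\delta\mu-\ell_c$ and
$NU_\mu(z)=k\int\log|z-x|\,d\mu^c_{\rm min}(x)$. We assume the configuration
specified by the conditions and by Definitions 1--3 in
\cite[\S~1.4]{BKMM03}. That is, there are \emph{band edges}
$a<a_0<b_0<\dots<a_d<b_d<b$ with the following properties.
\begin{enumerate}
\item In each \emph{band} $(a_i,b_i)$, both $\mu$ and $\nu$ have positive
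analytic densities, and $\xi=0$.
\item Each remaining open interval of $(a,b)$, called a \emph{gap}, is either a
\emph{void}, where $\mu=0$ and $\xi>0$, or a \emph{saturated region}, where
$\nu=0$ and $\xi<0$.
\item The density of $\mu$ vanishes exactly like a square root where a band
meets a void. The density of $\nu$ does so where a band meets a saturated
region.
\end{enumerate}
The strict inequalities in condition 2 persist at $a$ and $b$. Indeed,
$\xi-U_\rho$ is analytic at such an endpoint if the adjacent gap is a void, and
$\xi+U_\rho$ is analytic there if the gap is saturated. Since
$U_\rho'(x)=\rho(x)\log\frac{x-a}{b-x}+O(1)$ on $(a,b)$, in both cases $|\xi|$
eventually increases as $x$ approaches the endpoint.

Let $m(x):=\mu([x,\infty))$ and $n(x):=\nu([x,\infty))$, so that $m+n=t$ on
$[a,b]$. The boundary values from above and below on $\R$ are
\begin{equation}\label{eq:gpm}
g_{\mu,\pm}=U_\mu\pm i\pi m\,,\qquad g_{\nu,\pm}=U_\nu\pm i\pi n\,.
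\end{equation}

\subsection{The theta-function matrix.}\label{sec:theta}

We write $A_1,A_2$ for the columns of a $2\times2$ matrix $A$, and we use
$\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\sigma_3=\diag(1,-1)$. Let
\[
R(z):=\prod_{i=0}^d(z-a_i)^{1/2}(z-b_i)^{1/2}\,,\qquad
\lambda(z):=\prod_{i=0}^d\Big(\frac{z-a_i}{z-b_i}\Big)^{1/4}\,.
\]
Let $P_1,\dots,P_d$ be the polynomials of degree less than $d$ with
$2\int_{b_{j-1}}^{a_j}P_i\,dx/R=\delta_{ij}$. On $\C\setminus[a_0,b_d]$ define
the Abel map $u(z):=\big(\int_{b_d}^zP_i\,dz/R\big)_{i=1}^d$, and put
$u_\infty:=u(\infty)$. The $j$th column of the period matrix $\tau$ is the value
of $u_--u_+$ on $(b_{j-1},a_j)$. The Riemann theta function
$\theta(v):=\sum_{l\in\Z^d}e^{i\pi l\cdot\tau l+2\pi i l\cdot v}$ is positive on
$\R^d$. For $\Omega\in\R^d$ put $T(v):=\theta(v+\Omega)/\theta(v)$, with $T:=1$
if $d=0$, and
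\begin{equation}\label{eq:M}
M:=\frac1{2T(0)}\begin{pmatrix}
(\lambda+\lambda^{-1})\,T(u-u_\infty)&(\lambda-\lambda^{-1})\,T(-u-u_\infty)\\
(\lambda-\lambda^{-1})\,T(u+u_\infty)&(\lambda+\lambda^{-1})\,T(-u+u_\infty)
\end{pmatrix}.
\end{equation}

\begin{prop}[\cite{DKMVZ}; see also \cite{KM}]\label{prop:M}
The matrix $M$ is analytic off $[a_0,b_d]$, with $M(\infty)=\I$, $\det M=1$ and
$M(\bar z)=\overline{M(z)}$. It is $O(|z-z_0|^{-1/4})$ at each band edge $z_0$.
It continues analytically from either side across the bands and gaps, and
\begin{equation}\label{eq:Mjump}
M_+=-iM_-\sigma_1\quad\mbox{on the bands}\,,\qquad
M_+=M_-e^{2\pi i\Omega_j\sigma_3}\quad\mbox{on }(b_{j-1},a_j)\,.
\end{equation}
The entry $M_{11}$, boundary values included, has at most one zero in each
$[b_{j-1},a_j]$ and no other zeros.
\end{prop}

In the references the jump on the bands is
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$; conjugation by
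$\diag(1,-i)$ gives our form. By \eqref{eq:M} and compactness of $\R^d/\Z^d$,
the local bounds on $M$ and its continuations are uniform in $\Omega$. So are
the local lower bounds on $|M_{11}|$ away from the intervals $[b_{j-1},a_j]$.
From now on we take
\begin{equation}\label{eq:Omega}
\Omega_j:=-Nm\ \mbox{ if $(b_{j-1},a_j)$ is a void}\,,\qquad
\Omega_j:=Nn\ \mbox{ if it is saturated}\,,
\end{equation}
where $m$ or $n$ stands for its constant value on that gap.

\section{Results: Pointwise Asymptotics}

The assumptions of \S~\ref{sec:assume} are in force throughout. The functions
$A$, $\Phi$, $\phi_S$ and $\phi^{\rm out}$ below are real. On the sets where the
formulae are asserted, they and each of their derivatives are bounded uniformly
in $N$. For $s\ge0$ let
\begin{equation}
G(s):=\frac{\Gamma(s+\frac12)}{\sqrt{2\pi}\,s^se^{-s}}\,.
\end{equation}
By Stirling's series, $G$ and $1/G$ are bounded,
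$G(s)=1-\frac1{24s}+O(s^{-2})$, and $(\log G)'(s)=O(s^{-2})$ on $(0,\infty)$.

\subsection{Bands.}

\begin{theorem}[Bands]\label{thm:band}
In a band write $M_{11,+}=Ae^{i\Phi}$ with $A>0$. Uniformly on compact subsets
of the band,
\begin{equation}
\pi_k(x)=e^{NU_\mu(x)}\Big[2A(x)\cos\big(\pi Nm(x)+\Phi(x)\big)+O(1/N)\Big]\,.
\end{equation}
\end{theorem}

\subsection{Saturated regions.}\label{sec:sat}

\begin{theorem}[Saturated regions]\label{thm:sat}
Let $S$ be a saturated region and put $\phi_S:=M_{11,+}e^{-i\pi Nn}$. This
function has at most one zero in $S$, and none if $S$ ends at $a$ or $b$.
Uniformly for $x\in S$ bounded away from the band edges, and with $t=t(x)$,
\begin{equation}\label{eq:sat}
\pi_k(x)=e^{NU_\mu(x)}\Big[\big(\phi_S(x)+O(1/N)\big)\,G(Nt)\,G(N-Nt)\cdot
2\cos(\pi Nt)+O\big(e^{N\xi(x)}\big)\Big]\,,
\end{equation}
and the last term is uniformly exponentially small. In particular,
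\begin{equation}\label{eq:sat2}
\pi_k(x)=e^{NU_\mu(x)}\Big[\big(\phi_S(x)+\varepsilon_N(x)\big)\,2\cos(\pi Nt)
+O\big(e^{N\xi(x)}\big)\Big]\,,\qquad
\varepsilon_N(x)=O\Big(\frac1{N\dist(x,\{a,b\})}\Big)\,.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{BKMM03}, formula \eqref{eq:sat2} is stated for
$\dist(x,\{a,b\})\gtrsim N^{-2/3}$. The bound given there for $\varepsilon_N$ is
$O(N^{-1/3}\log N)$ if both kinds of gap occur (Case I), and
$O(N^{-2/3}\log N)$ otherwise (Case II). Theorem~\ref{thm:sat} improves the
first bound on the whole range, and the second wherever
$\dist(x,\{a,b\})\ge N^{-1/3}$.

At distance $N^{-2/3}$ from a saturated endpoint, the second bound cannot hold
unless the gamma factor is kept. To see this, let $S$ end at $b$ and take $x$
such that $Nt(x)$ is an integer $r\asymp N^{1/3}$. By \eqref{eq:sat},
\[
\tfrac12(-1)^re^{-NU_\mu(x)}\pi_k(x)
=\phi_S(b)\Big(1-\frac1{24r}\Big)+O(N^{-2/3})\,.
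\]
The values for $r$ and $2r$ differ by an amount of exact order $N^{-1/3}$,
whereas any amplitude with bounded derivative changes by only $O(N^{-2/3})$.
Saturated endpoints do occur in Case II, for example for the symmetric
Krawtchouk weight with $c>1/2$ \cite{DS}.
\end{remark}

\subsection{Hard edges.}

\begin{theorem}[Hard edges]\label{thm:hard}
Suppose that a saturated region $S$ ends at $b$, and put
$\zeta_b:=N\rho(b)(x-b)$. There is $\delta>0$ such that, uniformly for
$b-\delta\le x\le b$,
\begin{equation}
\pi_k(x)=e^{NU_\mu(x)}\Big[\big(\phi_S(x)+O(1/N)\big)\,G(-\zeta_b)\cdot
2\cos\big(\pi Nt(x)\big)+O\big(e^{N\xi(x)}\big)\Big]\,,
\end{equation}
and uniformly for $b\le x\le b+\delta$,
\begin{equation}
\pi_k(x)=e^{NU_\mu(x)}\Big[\frac{\phi^{\rm out}(x)}{G(\zeta_b)}+O(1/N)\Big]\,,
\end{equation}
where $\phi^{\rm out}:=M_{11}$ does not vanish. If $S$ ends at $a$, the same
formulae hold on the inner and outer sides of $a$, with
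$\zeta_a:=N\rho(a)(a-x)$ in place of $\zeta_b$ and with
$\phi^{\rm out}:=(-1)^kM_{11}$.
\end{theorem}

\section{Application: Discrete Orthogonal Polynomial Ensembles}

The correlation functions of the $k$-particle ensemble with weight $w$ are
determinants formed from the kernel
\[
K(x,y):=\sqrt{w(x)w(y)}\,\sum_{l=0}^{k-1}\frac{\pi_l(x)\pi_l(y)}{h_l}\,.
\]

\begin{theorem}[Universality]\label{thm:kernel}
Uniformly for nodes $x,y$ in a compact subset of a band,
\begin{equation}\label{eq:kernel}
K(x,y)=\frac{\sin\big(\pi N(m(y)-m(x))\big)}
{\pi N\sqrt{\rho(x)\rho(y)}\,(x-y)}+O(1/N)\,,
\end{equation}
where the quotient is extended by continuity to $x=y$. For nodes in a compact
subset of a gap there is $\delta>0$ such that $K(x,y)=O(e^{-\delta N})$ if the
gap is a void, and $K(x,y)=\delta_{xy}+O(e^{-\delta N})$ if it is saturated.
\end{theorem}

In a band, \eqref{eq:kernel} gives
$K(x,x)=\rho(x)^{-1}\frac{d\mu}{dx}(x)+O(1/N)$ and $K(x,y)=O(1/(N|x-y|))$. For
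nodes $y_i=x+r_i/(N\rho(x)K(x,x))$ with $r_1,r_2$ bounded, Taylor's formula
turns it into
\[
\frac{K(y_1,y_2)}{K(x,x)}=\frac{\sin\pi(r_1-r_2)}{\pi(r_1-r_2)}+O(1/N)\,.
\]
These are the three assertions of \cite[Theorem 4]{BKMM03}, with the factor
$\log N$ removed from the errors.

\section{The Interpolation Problem and Its Local Solutions}

Multiplying all weights by a constant changes neither $\pi_k$ nor $K$. We may
therefore assume that $\ell=0$ and $\gamma=0$. Then $e^{N(V-V_N)}=1+O(1/N)$
uniformly near $[a,b]$. All discs and constants below are independent of $N$,
and $N$ is sufficiently large.

\subsection{The polynomial matrix.}

For $0\le l<N$ let $q_l(z):=\omega(z)\sum_jw_j\pi_l(x_j)/(z-x_j)$. By
orthogonality the sum is $h_lz^{-l-1}+O(z^{-l-2})$ at infinity, so $q_l$ is a
polynomial with leading term $h_lz^{N-l-1}$. Define
\begin{equation}
Y:=\begin{pmatrix}\pi_k&q_k\\ \pi_{k-1}/h_{k-1}&q_{k-1}/h_{k-1}\end{pmatrix},
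\qquad
W:=M\begin{pmatrix}e^{Ng_\mu}&0\\0&e^{Ng_\nu}\end{pmatrix}.
\end{equation}
The measures $N\mu$ and $N\nu$ have the integer masses $k$ and $N-k$. Hence $W$
is analytic off $[a,b]$, and $YW^{-1}\to\I$ at infinity. Also
$\det W=e^{Ng_\rho}$.

At the node $x_j$ we have $\cos\pi Nt=0$ and $\sin\pi Nt=(-1)^{N-1-j}$, which is
the sign of $\omega'(x_j)$. Since $q_l(x_j)=\omega'(x_j)w_j\pi_l(x_j)$, the
matrix $F=Y$ satisfies the \emph{interpolation condition}
\begin{equation}\label{eq:interp}
F_2=e^{-NV_N}\sin(\pi Nt)\,F_1\qquad\mbox{at every node in the domain of $F$.}
\end{equation}
In particular $\det Y=\omega$, as both sides are monic of degree $N$ and vanish
at the nodes.

\subsection{Estimates that may blow up on the real axis.}

\begin{definition}
Let $D\subset\C$ be bounded and open. A scalar or matrix function $f$ on
$D\setminus\R$, depending on $N$, is \emph{tame} if $|f(z)|\le C|\im z|^{-p}$
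for some constants $C,p\ge0$. We write $f\simeq\tilde f$ if $N(f-\tilde f)$ is
tame.
\end{definition}

Sums and products of tame functions are tame. Thus relations $\simeq$ between
tame functions may be added and multiplied. The matrices $M$ and $M^{-1}$ are
tame, and $e^{-\delta N|\im z|}\simeq0$ for every $\delta>0$.

\begin{lemma}\label{lem:sub}
If $f$ is analytic in all of $D$ and $f\simeq0$, then $f=O(1/N)$ uniformly on
compact subsets of $D$.
\end{lemma}

\begin{proof}
We may take $f$ scalar. The subharmonic function $\log|Nf|$ is at most its area
mean over a small disc of fixed radius. This is at most the mean of
$\log C-p\log|\im z|$, which is bounded because the logarithm is locally
integrable.
\end{proof}

\begin{lemma}[The node polynomial]\label{lem:omega}
On every disc, $(\omega e^{-Ng_\rho})^{\pm1}\simeq1$. Uniformly for real $x$
near $[a,b]$, and with $t=t(x)$,
\begin{equation}\label{eq:omega}
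\omega(x)e^{-NU_\rho(x)}=\big(1+O(1/N)\big)\times
\begin{cases}
(-1)^NG(Nt)/G(Nt-N)\,,&x\le a\,,\\
2\cos(\pi Nt)\,G(Nt)\,G(N-Nt)\,,&a\le x\le b\,,\\
G(N-Nt)/G(-Nt)\,,&x\ge b\,.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the inverse function of $t$. The nodes are the points $X(v_i)$ with
$v_i=(i+\frac12)/N$, $0\le i<N$. For $f\in C^2[0,1]$ the midpoint rule gives
\begin{equation}\label{eq:mid}
\Big|\sum_if(v_i)-N\int_0^1f\,dv\Big|\le
\min\big(\|f'\|_{L^1},\,N^{-1}\|f''\|_\infty\big)\,.
\end{equation}
Taking $f(v)=\log(z-X(v))$, we get $\omega e^{-Ng_\rho}=e^\Lambda$ with
$|\Lambda|\le C\log(2+|\im z|^{-1})$ and $|\Lambda|\le CN^{-1}|\im z|^{-2}$. The
first claim follows from $|e^{\pm\Lambda}-1|\le|\Lambda|e^{|\Lambda|}$.

Next take $f(v)=\log\frac{x-X(v)}{v-t(x)}$, which is jointly smooth in $x$ and
$v$ because $X'<0$. Then \eqref{eq:mid} shows that, up to a factor $1+O(1/N)$,
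the left side of \eqref{eq:omega} equals
\[
\exp\Big(-N\int_0^1\log|v-t|\,dv\Big)\prod_i(v_i-t)
=\frac{e^N}{|Nt|^{Nt}\,|N-Nt|^{N-Nt}}\cdot
\frac{\Gamma(\frac12+N-Nt)}{\Gamma(\frac12-Nt)}\,.
\]
The three cases follow from the definition of $G$ and the identity
$\Gamma(\frac12+s)\Gamma(\frac12-s)=\pi/\cos\pi s$.
\end{proof}

\subsection{Gluing.}

\begin{definition}
A \emph{local solution} is a $2\times2$ matrix $F$, analytic in a disc, that
satisfies \eqref{eq:interp} and $FW^{-1}\simeq\I$.
\end{definition}

\begin{prop}\label{prop:glue}
Suppose that every point of $[a,b]$ is the center of a disc carrying a local
solution. Then for each local solution $F$, the matrix $YF^{-1}$ is analytic and
equals $\I+O(1/N)$ on compact subsets of its disc. Also $YW^{-1}=\I+O(1/N)$
outside any neighborhood of $[a,b]$.
\end{prop}

\begin{proof}
Let $F$ be a local solution. By \eqref{eq:interp}, $\det F/\omega$ is analytic.
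It equals $\det(FW^{-1})\,e^{Ng_\rho}/\omega$, which is $\simeq1$ by
Lemma~\ref{lem:omega}. After shrinking the disc slightly, Lemma~\ref{lem:sub}
gives $\det F/\omega=1+O(1/N)$. This has two consequences. First,
$1/\det(FW^{-1})\simeq1$, and hence $WF^{-1}\simeq\I$. Second, $\tilde FF^{-1}$
is analytic for every analytic $\tilde F$ satisfying \eqref{eq:interp}. Indeed,
at a node all rows of $F$ and $\tilde F$ are multiples of one vector, so
$\tilde F\adj F$ vanishes there.

Cover $[a,b]$ by finitely many of the shrunken discs $D_1,\dots,D_r$, with local
solutions $F^{(1)},\dots,F^{(r)}$. Put $D_0:=\C\setminus[a,b]$ and
$F^{(0)}:=W$. Each $H^{(i)}:=Y(F^{(i)})^{-1}$ is analytic in $D_i$. For $i\ne j$
the matrix $F^{(i)}(F^{(j)})^{-1}=F^{(i)}W^{-1}\cdot W(F^{(j)})^{-1}$ is analytic
and $\simeq\I$ in $D_i\cap D_j$. By Lemma~\ref{lem:sub},
\begin{equation}\label{eq:trans}
H^{(j)}=H^{(i)}\big(\I+O(1/N)\big)\qquad
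\mbox{on compact subsets of }D_i\cap D_j\,.
\end{equation}

Fix a smooth partition of unity $\chi_0,\dots,\chi_r$ on $\C$ subordinate to
this cover, and let $E:=\sum_i\chi_iH^{(i)}$. Then $E$ is smooth and tends to
$\I$ at infinity, so $\|E\|_\infty$ is finite for each $N$. On the support of
$\chi_i$, \eqref{eq:trans} gives $E=H^{(i)}(\I+O(1/N))$, that is,
$H^{(i)}=E(\I+O(1/N))$. Since $\sum_i\bar\partial\chi_i=0$,
\[
\bar\partial E=\sum_i(\bar\partial\chi_i)\,(H^{(i)}-E)
=O\big(\|E\|_\infty/N\big)\,,
\]
and $\bar\partial E$ is supported in a fixed compact set. The Cauchy-Pompeiu
formula
\[
E(z)=\I+\frac1\pi\int_\C\frac{\bar\partial E(z')}{z-z'}\,d^2z'
\]
now yields $\|E-\I\|_\infty\le C\|E\|_\infty/N$, whence $E=\I+O(1/N)$. So
$H^{(i)}=\I+O(1/N)$ on the support of $\chi_i$. These supports cover the plane,
and \eqref{eq:trans} holds with any local solution in place of $F^{(j)}$. One
more application of it finishes the proof.
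\end{proof}

\subsection{Construction of the local solutions.}

\begin{prop}\label{prop:local}
Every $z_0\in[a,b]$ is the center of a disc carrying a local solution.
\end{prop}

The proof occupies this subsection, and we begin with two reductions. First, it
is enough to satisfy \eqref{eq:interp} with $V$ in place of $V_N$. Multiplying
the second column by $e^{N(V-V_N)}$ then restores \eqref{eq:interp}, and it
multiplies $FW^{-1}$ by $M\diag(1,e^{N(V-V_N)})M^{-1}\simeq\I$. Second, the
substitution
\begin{equation}\label{eq:dual}
(\mu,\nu,V,M,F)\mapsto(\nu,\mu,-V,\sigma_1M\sigma_1,\sigma_1F\sigma_1)
\end{equation}
preserves conditions 1--3 of \S~\ref{sec:assume}, the relations
\eqref{eq:Mjump} and \eqref{eq:Omega}, and the notion of a local solution. It
exchanges voids and saturated regions, so we need only treat voids, bands, and
the edges between them.

Put $\psi:=V+g_\nu-g_\mu$. Its real part is continuous across $\R$ and equals
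$\xi$ there. Put also
\[
\beta_\pm:=\sin\pi Nt\pm i\cos\pi Nt=\pm ie^{\mp i\pi Nt}\,.
\]
Then $\beta_+\beta_-=1$, and $\beta_+=\beta_-=\sin\pi Nt\in\{1,-1\}$ at the
nodes.

\subsubsection{Gaps and hard edges.}

Let $z_0$ lie in a void, or be an endpoint $a$ or $b$ of a void. By
\eqref{eq:gpm}, \eqref{eq:Mjump} and \eqref{eq:Omega}, the matrix
$Me^{Ng_\mu\sigma_3}$ is analytic near $z_0$. (In the two outer gaps each factor
is analytic, since $Nm$ is $0$ or $k$.) Define
\begin{equation}\label{eq:Fvoid}
F:=Me^{Ng_\mu\sigma_3}
\begin{pmatrix}1&e^{-NV}\sin\pi Nt\\0&\omega\end{pmatrix},
\quad\mbox{so that}\quad
FW^{-1}=M\begin{pmatrix}1&e^{-N\psi}\sin\pi Nt\\
0&\omega e^{-Ng_\rho}\end{pmatrix}M^{-1}\,.
\end{equation}
The interpolation condition holds because $\omega$ vanishes at the nodes. We
have $|e^{-N\psi}\sin\pi Nt|\le e^{-N(\re\psi-\pi|\im t|)}$, which is
exponentially small in a small disc because $\xi(z_0)>0$. With
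Lemma~\ref{lem:omega} this gives $FW^{-1}\simeq\I$. For a saturated region,
\eqref{eq:dual} turns the formula into
\begin{equation}\label{eq:Fsat}
F=Me^{-Ng_\nu\sigma_3}
\begin{pmatrix}\omega&0\\e^{NV}\sin\pi Nt&1\end{pmatrix}.
\end{equation}

\subsubsection{Bands.}

Let $z_0$ lie in a band, and define
\begin{equation}\label{eq:Fband}
F:=W\begin{pmatrix}1&\beta_\pm e^{-NV}\\ \beta_\pm e^{NV}&1\end{pmatrix}
\qquad\mbox{for }\pm\im z>0\,.
\end{equation}
On the band, $\xi=0$ together with \eqref{eq:gpm} and \eqref{eq:Mjump} gives
$W_{1,\mp}=\beta_\pm e^{NV}W_{2,\pm}$. Both boundary values of $F$ therefore
equal $W_++W_-$, so $F$ is analytic near $z_0$. The interpolation condition
holds because the second factor in \eqref{eq:Fband} satisfies it.

Continue $m$ and $n$ analytically from the band. Then $\psi=\pm i\pi(n-m)$ for
$\pm\im z>0$, since this is true of the boundary values. Hence
\[
FW^{-1}=M\begin{pmatrix}1&\pm ie^{\mp2\pi iNn}\\
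\pm ie^{\mp2\pi iNm}&1\end{pmatrix}M^{-1}\,.
\]
The functions $m$ and $n$ are real on the axis and have negative derivatives. In
a small disc the off-diagonal entries are thus $O(e^{-\delta N|\im z|})$, and
$FW^{-1}\simeq\I$.

\subsubsection{Band edges.}

We first restate the classical Airy asymptotics. Let
$B^\pm(s):=\frac12(\Bi(s)\mp i\Ai(s))=e^{\mp i\pi/6}\Ai(e^{\mp2\pi i/3}s)$. For
all $s$ with $\pm\im s>0$, each of the four quantities
\begin{equation}\label{eq:airy}
s^{1/4}e^{\frac23s^{3/2}}\Ai(s)\,,\quad
-s^{-1/4}e^{\frac23s^{3/2}}\Ai'(s)\,,\quad
s^{1/4}e^{-\frac23s^{3/2}}B^\pm(s)\,,\quad
s^{-1/4}e^{-\frac23s^{3/2}}(B^\pm)'(s)
\end{equation}
equals $\frac1{2\sqrt\pi}+O(|\im s|^{-3/2})$. For $|s|\le1$ this is trivial. For
$|s|\ge1$ and $|\arg s|\le2\pi/3$, the first two equal
$\frac1{2\sqrt\pi}+O(|s|^{-3/2})$ \cite[\S~9.7]{DLMF}, and rotation gives the
last two in the whole half-plane. In the remaining sectors use the connection
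formula $\Ai(s)=e^{\mp i\pi/3}\Ai(e^{\mp4\pi i/3}s)\pm iB^\pm(s)$
\cite[\S~9.2]{DLMF}. Its first term contributes
$\frac1{2\sqrt\pi}+O(|s|^{-3/2})$. Its second term contributes
$O(e^{\frac43\re s^{3/2}})$, and $\re s^{3/2}\le-|\im s|^{3/2}$ in those
sectors.

Now let $z_0$ separate a band from a void, and let $m_0:=m(z_0)$. For
$\pm\im z>0$ put
\[
\eta:=\psi\mp i\pi(t-2m_0)\,,\qquad
h:=\tfrac12(V+g_\rho\mp i\pi t)\,,\qquad
\hat M:=Me^{\pm i\pi Nm_0\sigma_3}\,.
\]
By substitution,
\begin{equation}\label{eq:Wedge}
W=e^{Nh}\,\hat M\,\diag\big(e^{-N\eta/2},\ e^{-NV}e^{N\eta/2\pm i\pi Nt}\big)\,.
\end{equation}
By \eqref{eq:gpm} and \eqref{eq:Mjump}, $h$ is analytic near $z_0$, while $\eta$
and $\hat M$ are analytic across the void, where $\eta=\xi>0$. On the band,
\[
\eta_\pm=\mp2\pi i(m-m_0)\,,\qquad \hat M_+=-i\hat M_-\sigma_1\,.
\]
Thus $\eta^2$ is continuous, and hence analytic, near $z_0$. By the square-root
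condition its zero at $z_0$ has order exactly three. It follows that
$\eta=\frac43\zeta^{3/2}$, where $\zeta$ is conformal near $z_0$, positive on
the void and negative on the band. Put $s:=N^{2/3}\zeta(z)$, and let
$\epsilon\in\{1,-1\}$ be the sign of $\zeta'(z_0)$. In a small disc
$\epsilon\im s$ has the sign of $\im z$, and
\begin{equation}\label{eq:s}
\tfrac23s^{3/2}=\tfrac12N\eta\,,\qquad
|\im s|^{-3/2}\le CN^{-1}|\im z|^{-3/2}\,.
\end{equation}

For an entire function $f$ define the column vector
\[
[f]:=\sqrt\pi\,\Big(f(s)\,s^{1/4}(\hat M_1+\epsilon\hat M_2)
-f'(s)\,s^{-1/4}(\hat M_1-\epsilon\hat M_2)\Big)\,.
\]
In passing from the lower to the upper side of the band, $s^{1/4}$ and
$\hat M_1-\epsilon\hat M_2$ are multiplied by $i\epsilon$, and
$\hat M_1+\epsilon\hat M_2$ by $-i\epsilon$. So $[f]$ has no jump. It is
$O(|z-z_0|^{-1/2})$ for fixed $N$, and is therefore analytic in the disc. Define
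\begin{equation}\label{eq:Fedge}
F_1:=e^{Nh}[\Ai]\,,\qquad
F_2:=e^{Nh-NV}\big(\sin(\pi Nt)\,[\Ai]+\epsilon\cos(\pi Nt)\,[\Bi]\big)\,.
\end{equation}
The interpolation condition holds because the cosine vanishes at the nodes.

It remains to compare $F$ with $W$. For $\pm\im z>0$ let
$B:=\frac12(\Bi\mp i\epsilon\Ai)$. By \eqref{eq:airy} and \eqref{eq:s},
\[
e^{N\eta/2}[\Ai]\simeq\hat M_1\,,\qquad
\epsilon\,e^{-N\eta/2}[B]\simeq\hat M_2\,.
\]
Divide each column of $F$ by the scalar factor that accompanies the
corresponding column of $\hat M$ in \eqref{eq:Wedge}. The first column becomes
$e^{N\eta/2}[\Ai]\simeq\hat M_1$. The parenthesis in $F_2$ equals
$2\epsilon\cos(\pi Nt)[B]+\beta_\pm[\Ai]$, so the second column becomes
\begin{equation}\label{eq:second}
\big(1+e^{\mp2\pi iNt}\big)\,\epsilon\,e^{-N\eta/2}[B]\ \pm\
i\,e^{\mp2\pi iNt-N\eta}\,e^{N\eta/2}[\Ai]\,.
\end{equation}
Since $t'=-\rho<0$, we have $|e^{\mp2\pi iNt}|\le e^{-2\delta N|\im z|}$ for some
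$\delta>0$. Since $\re\eta\ge0$ on the axis and $\eta'\to0$ at $z_0$, we have
$\re\eta\ge-\delta|\im z|$ in a small disc. Hence $e^{\mp2\pi iNt}\simeq0$ and
$e^{\mp2\pi iNt-N\eta}\simeq0$, and \eqref{eq:second} is $\simeq\hat M_2$.
Therefore $FW^{-1}\simeq\hat M\hat M^{-1}=\I$. This proves
Proposition~\ref{prop:local}.\qed

\subsection{Proofs of the theorems.}

By Propositions~\ref{prop:glue} and \ref{prop:local}, we have $Y=HF$ with $H$
analytic and $H=\I+O(1/N)$. Here $F$ includes the factor $e^{N(V-V_N)}$ in its
second column. The formula for $F$ is the same at all points of a given band or
gap. The representation therefore holds in a fixed complex neighborhood of any
compact subinterval, and this subinterval may include $a$ or $b$. By Cauchy's
estimate, $H'=O(1/N)$ on the subinterval. The bounds on $A$, $\Phi$, $\phi_S$
and $\phi^{\rm out}$, and the statements on their zeros, follow from
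\S~\ref{sec:theta}.

\begin{proof}[Proof of Theorem~\ref{thm:band}]
On a band $F_1=W_{1,+}+W_{1,-}$, so
\begin{equation}\label{eq:Yband}
Y_1=e^{NU_\mu}H\big(M_{1,+}e^{i\pi Nm}+M_{1,-}e^{-i\pi Nm}\big)\,.
\end{equation}
Take the first entry and use $M_{11,\pm}=Ae^{\pm i\Phi}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sat} and \ref{thm:hard}]
Let $x$ lie in $S$, or in a real neighborhood of an endpoint $a$ or $b$ of $S$.
There $n$ is constant. The matrix
$L:=M_+e^{-i\pi Nn\sigma_3}=M_-e^{i\pi Nn\sigma_3}$ is real because
$M_-=\overline{M_+}$, and $L_{11}=\phi_S$. By \eqref{eq:Fsat},
\begin{equation}\label{eq:Ysat}
Y_1=e^{NU_\mu}\Big(\omega e^{-NU_\rho}\,HL_1+e^{N\xi}\sin(\pi Nt)\,HL_2\Big)\,.
\end{equation}
On the sets in question $\xi$ is bounded above by a negative constant. The first
entry of \eqref{eq:Ysat}, combined with \eqref{eq:omega}, gives \eqref{eq:sat}.
Then \eqref{eq:sat2} follows because $G$ is bounded and $G(s)=1+O(1/s)$.

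On both sides of $b$ we use \eqref{eq:Ysat} and \eqref{eq:omega} in the same
way. Here $n=0$ and $G(N-Nt)=1+O(1/N)$. The numbers $N|t|$ and $|\zeta_b|$ are
both comparable to $N|x-b|$, and they differ by $O(N|x-b|^2)$. Since
$(\log G)'(s)=O(s^{-2})$, we get $G(N|t|)=G(|\zeta_b|)(1+O(1/N))$. This gives
both formulae of Theorem~\ref{thm:hard}. At $a$ the roles of $t$ and $1-t$ are
exchanged, and $(-1)^NL_{11}=(-1)^kM_{11}$ because $Nn=N-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The Christoffel-Darboux formula reads
\[
K(x,y)=\sqrt{w(x)w(y)}\,\frac{\det(Y_1(x),Y_1(y))}{x-y}\,,\qquad
K(x,x)=w(x)\det(Y_1'(x),Y_1(x))\,.
\]
Divide \eqref{eq:omega} by $x-x_j$ and let $x\to x_j$. At nodes bounded away
from $a$ and $b$ this gives $|\omega'|=2\pi N\rho\,e^{NU_\rho}(1+O(1/N))$, and
so
\begin{equation}\label{eq:w}
w=\frac{e^{-N\xi-2NU_\mu}}{2\pi N\rho}\,\big(1+O(1/N)\big)\,.
\end{equation}

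In a band, the matrix $H\cdot(M_{1,+},M_{1,-})$ and its derivative are bounded.
Its determinant is $i+O(1/N)$, because $M_{1,-}=iM_{2,+}$. For real $x,y$,
\eqref{eq:Yband} therefore gives
\[
e^{-NU_\mu(x)-NU_\mu(y)}\det(Y_1(x),Y_1(y))
=\big(2+O(1/N)\big)\sin\big(\pi N(m(y)-m(x))\big)+O(|x-y|)\,.
\]
Together with \eqref{eq:w} and $\xi=0$, this proves \eqref{eq:kernel}, including
the limit $y\to x$.

In a void, \eqref{eq:Fvoid} shows that $e^{-NU_\mu}Y_1$ and its derivative are
bounded. Hence $K(x,y)=O(e^{-N(\xi(x)+\xi(y))/2})$.

In a saturated region, the first term of \eqref{eq:Ysat} vanishes at the nodes.
Hence $K(x,y)=O(e^{N(\xi(x)+\xi(y))/2})$ for $x\ne y$. Differentiating
\eqref{eq:Ysat} at a node and using $\det L=1$, we find
\[
\det(Y_1',Y_1)=|\omega'|\,e^{NV}\det H+O\big(e^{2NU_\mu+2N\xi}\big)\,.
\]
Now $\det H=\det Y/\det F=e^{N(V_N-V)}$ exactly, so the first term is $1/w$.
Thus $K(x,x)=1+O(e^{N\xi(x)})$.
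\end{proof}

\begin{remark}
The argument covers the rest of the plane as well. Off $[a,b]$ and near voids it
gives $\pi_k=e^{Ng_\mu}(M_{11}+O(1/N))$. In the discs around the band edges,
which \cite{BKMM03} excludes, $\pi_k$ is the first entry of $(\I+O(1/N))F_1$,
with $F$ given by \eqref{eq:Fedge} or by its image under \eqref{eq:dual}.
\end{remark}

\end{document}
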